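\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\baire}{{}^\nat\nat}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{\mathbin{{}^\frown}}
\newcommand{\setdef}{\;|\;}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\id}{id}

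\title{Closed maximal eventually different families of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 03E05, 20B27}
\keywords{effectively closed, maximal eventually different family, permutation, oligomorphic group}

\begin{document}

\begin{abstract}
We construct a maximal eventually different family of permutations of $\nat$ which is an effectively closed subset of Baire space. This determines the least complexity of such a family, a problem left open by Millhouse and Schembecker. Moreover, every closed oligomorphic permutation group without algebraicity contains a closed maximal eventually different family, whereas some compact permutation groups contain no analytic one. The proof adapts the self-coding method of Horowitz--Shelah and Schrittesser to back-and-forth constructions.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{A}
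A maximal eventually different family of functions can be very simple. Horowitz and Shelah \cite{hs-medf} found a Borel one, and Schrittesser \cite{s-closed,s-compact} found one which is $\Pi^0_1$, i.e., effectively closed.

For families of \emph{permutations}, the known Borel examples come from maximal cofinitary groups \cite{hs-mcg,s-mcg,ms,schembecker}. The simplest of these groups is due to Mejak and Schrittesser \cite{ms}. It is $\Sigma^0_2$, and it is maximal also as an eventually different family of permutations. It does not provide a closed example: an uncountable free group carries no Polish topology \cite{dudley}, and the $\Pi^0_1$ set which generates it is a proper subfamily, hence not maximal. Millhouse and Schembecker \cite{mills} point out that the minimal complexity of a maximal eventually different family of permutations is unknown. They describe a coding which lowers the Borel rank of such a family, and the difficulty in taking it further.

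\medskip

We solve this problem, and we also treat a large class of permutation groups in place of the symmetric group $S_\infty$.

\begin{dfn}
Functions $g_0,g_1\in\baire$ are \emph{eventually different} if they agree in only finitely many places. Given $X\subseteq\baire$, a \emph{medf in $X$} is a subset of $X$ which is maximal, under inclusion, among the subsets of $X$ whose members are pairwise eventually different.

For $G\leq S_\infty$ and finite $F\subseteq\nat$, let $G_{(F)}$ be the pointwise stabilizer of $F$. The group $G$ is \emph{oligomorphic} if for each $n$ it has finitely many orbits on $n$-tuples. It has \emph{no algebraicity} if for each finite $F$, every orbit of $G_{(F)}$ on $\nat\setminus F$ is infinite.
\end{dfn}

The automorphism groups of the rational order, of the random graph and of the generic partial order have both properties (see \cite{cameron}).

\begin{thm}\label{t.main}\leavevmode
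\begin{enumerate}
\item\label{t.sym} There is a $\Pi^0_1$ subset of $\baire$ which is a medf in $S_\infty$. It can be chosen so that every finite-to-one function agrees infinitely often with one of its members.
\item\label{t.olig} Let $G$ be a closed oligomorphic subgroup of $S_\infty$ with no algebraicity. Then there is a closed subset of $\baire$ which is a medf in $G$.
\end{enumerate}
\end{thm}

These families are closed in $\baire$ and not merely in $S_\infty$, although surjectivity is not a closed condition.

\begin{cor}\label{t.cor}\leavevmode
\begin{enumerate}
\item The least complexity of a medf in $S_\infty$ is $\Pi^0_1$: there is a $\Pi^0_1$ one, and none is relatively open in $S_\infty$ or $\sigma$-compact.
\item There is a $\Pi^0_1$ medf in $\baire$ each member of which is a permutation or a constant function.
\end{enumerate}
\end{cor}

Some hypothesis on $G$ is needed in Theorem~\ref{t.main}\eqref{t.olig}.

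\begin{prop}\label{t.counter}
There is a compact abelian group $G\leq S_\infty$ such that no medf in $G$ is analytic.
\end{prop}

The key idea is taken from \cite{hs-medf} and \cite{s-compact}. A member of the family uses some of its values to code its own past, and at certain reserved places it copies a target function. It must not copy two values which are codes belonging to one and the same member. If the target offers infinitely many such values, then it has already been caught by that member. This much is due to Horowitz and Shelah. From \cite[Definition~2.2 and Claim~2.7]{s-compact} we take the device of letting the set of reserved places shrink as the past grows, which replaces an appeal to Ramsey's theorem by an elementary dichotomy.

A permutation cannot be changed in just one place. The constructions of cofinitary groups cited above therefore repair their generators by surgery, and catch a target by a word in the generators. We instead obtain each member from a single back-and-forth run, so nothing has to be repaired. Each forth step records the preimage chosen in the preceding back step, and this is what makes the family closed in $\baire$. For Theorem~\ref{t.main}\eqref{t.olig} we must also keep the run compatible with copying arbitrarily many further values of the target.

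\medskip

\paragraph{B}
We use the notation of \cite{kechris} and identify functions with their graphs. A \emph{pair} is an element of $\nat\times\nat$. Fix a recursive ordering $\lhd$ of the pairs in type $\omega$, and let $\Seq$ be the set of finite, strictly $\lhd$-increasing sequences of pairs. For a sequence $s$ we write $\lh(s)$ for its length and $\bar s$ for the set of its entries. We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, possibly equal to $t$. The set of infinite branches of a tree $T$ is $[T]$. Congruences are always modulo $3$. A set is $\Pi^0_1(a)$ if it is effectively closed relative to $a$. None of our constructions uses the Axiom of Choice.

\medskip

\paragraph{C}
Section~\ref{s.lemma} contains the construction, for an arbitrary family of finite partial injections. In Section~\ref{s.main} we check its hypotheses in the two cases of Theorem~\ref{t.main}. Corollary~\ref{t.cor} and Proposition~\ref{t.counter} are proved in Section~\ref{s.cor}, and Section~\ref{s.q} lists some questions.

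\section{The main lemma}\label{s.lemma}

Throughout this section, fix a function $\alpha\colon\nat\to\Seq$ and a nonempty family $\cP$ of finite partial injections from $\nat$ to $\nat$ which is closed under subsets. We think of $\alpha(x)$ as the address of $x$.

\begin{dfn}\label{d.access}
A set $O\subseteq\nat$ is \emph{rich} if for every $s\in\Seq$ there are infinitely many $x\in O$ with $\alpha(x)=s$.

A function $f\in\baire$ is \emph{accessible} if there is a nonempty family $\cQ\subseteq\cP$, closed under subsets, such that the following hold for every $p\in\cQ$:
\begin{enumerate}[(a)]
\item\label{a.forth} for each $x\notin\dom p$, the set $\{y\setdef p\cup\{(x,y)\}\in\cQ\}$ is rich;
\item\label{a.back} for each $y\notin\ran p$, the set $\{x\setdef p\cup\{(x,y)\}\in\cQ\}$ is rich;
\item\label{a.copy} the set $\{x\setdef p\cup\{(x,f(x))\}\in\cQ\}$ is rich.
\end{enumerate}
\end{dfn}

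Richness is preserved by passing to supersets and by removing finitely many points.

\begin{lem}\label{l.main}
There is a $\Pi^0_1(\cP,\alpha)$ subset $\cE$ of $\baire$ with the following properties.
\begin{enumerate}
\item Each member of $\cE$ is a permutation all of whose finite restrictions lie in $\cP$.
\item Distinct members of $\cE$ are eventually different.
\item Each accessible function agrees infinitely often with some member of $\cE$.
\end{enumerate}
\end{lem}

We first define $\cE$. Its members are built in rounds of three steps: copy, back, forth.

\begin{dfn}\label{d.tools}\leavevmode
\begin{enumerate}[label=(\Alph*),ref=\Alph*]
\item The \emph{label} of a pair $u=(x,y)$ is $\lambda(u)=\alpha(\max\{x,y\})$.

\item\label{d.history} Let $s=\langle u_0,\dots,u_{n-1}\rangle\in\Seq$, where $u_i=(x_i,y_i)$. We call $s$ a \emph{history} if $\bar s\in\cP$ and for every $i<n$:
\begin{itemize}
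\item if $i\equiv0$, then $s\res i\sqsubseteq\alpha(x_i)$;
\item if $i\equiv1$, then $\lambda(u_i)=s\res i$ and $y_i=\min(\nat\setminus\{y_j\setdef j<i\})$;
\item if $i\equiv2$, then $\lambda(u_i)=s\res i$ and $x_i=\min(\nat\setminus\{x_j\setdef j<i-2\})$.
\end{itemize}
The entries $u_i$ with $i\equiv0$ are the \emph{copied entries} of $s$. The others are its \emph{coding entries}.

\item\label{d.T} By simultaneous recursion we define a set $K$ of pairs, a relation $\prec$ on $K$, and a set $T$ of histories:
\begin{itemize}
\item $u\in K$ if and only if $\lambda(u)\conc u$ is a history, $\lh(\lambda(u))\not\equiv0$, and $\lambda(u)\in T$;
\item $u\prec u'$ if and only if $u,u'\in K$ and $\lambda(u)\conc u\sqsubseteq\lambda(u')$;
\item a history $s$ is in $T$ if and only if it has no copied entries $u,u'$ with $u\prec u'$.
\end{itemize}

\item For $z\in[T]$ let $e_z=\{z(i)\setdef i\in\nat\}$, and let $\cE=\{e_z\setdef z\in[T]\}$.
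\end{enumerate}
\end{dfn}

\begin{rem}\label{r.basic}\leavevmode
\begin{enumerate}[1.]
\item The recursion in \eqref{d.T} is well-founded. Whether a history lies in $T$ depends only on which of its entries lie in $K$. If $\lambda(u)\conc u$ is a history, then every entry of $\lambda(u)$ is $\lhd$-below $u$. So $K$ is determined by recursion along $\lhd$, and $K$ and $T$ are recursive in $(\cP,\alpha)$.
\item $T$ is a tree. If a history is obtained from a member of $T$ by appending a coding entry, it is again in $T$. Thus $u\in K$ exactly when $u$ is a coding entry of some member of $T$, and in that case $\lambda(u)\conc u\in T$.
\item The relation $\prec$ is a strict partial order, and $u\prec u'$ implies $u\lhd u'$. Any two coding entries of a branch of $T$ are $\prec$-comparable.
\item For $z\in[T]$, every finite subset of $e_z$ lies in $\cP$, so $e_z$ is an injective function. By \eqref{d.history}, after $k$ rounds both its domain and its range contain $\{0,\dots,k-1\}$. Hence $e_z$ is a permutation. This gives item (1) of the lemma.
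\end{enumerate}
\end{rem}

\noindent
{\it Proof of Lemma~\ref{l.main}.}
The remaining assertions are Claims~\ref{c.edf}, \ref{c.closed} and~\ref{c.max}.

\begin{claim}\label{c.edf}
If $z,z'\in[T]$ are distinct, then $e_z\cap e_{z'}$ is finite.
\end{claim}

\begin{proof}
Choose $k$ with $z\res k\neq z'\res k$. Apart from at most $2k$ exceptions, each $u=(x,y)\in e_z\cap e_{z'}$ satisfies $u=z(i)=z'(i')$ with $i,i'\geq k$. Consider such a pair $u$.

It is not a coding entry of both branches, since otherwise $z\res i=\lambda(u)=z'\res i'$. It is not a copied entry of both, since otherwise $z\res k$ and $z'\res k$ would both be initial segments of $\alpha(x)$.

So $u$ is a copied entry of one branch and a coding entry of the other. Two coding entries of $z'$ are $\prec$-comparable, so by the definition of $T$ they cannot both be copied entries of $z$. The same holds with $z$ and $z'$ interchanged. Therefore $|e_z\cap e_{z'}|\leq 2k+2$.
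\end{proof}

\begin{claim}\label{c.closed}
The set $\cE$ is a $\Pi^0_1(\cP,\alpha)$ subset of $\baire$.
\end{claim}

\begin{proof}
Given any $g\in\baire$, define finite sequences of pairs $s^g_k$ as follows. Let $s^g_0=\emptyset$. Given $s^g_k$, let $x$ be the least number which is not the first coordinate of an entry of $s^g_k$, let $u=(x,g(x))$, and put $s^g_{k+1}=\lambda(u)\conc u$. We claim that $g\in\cE$ if and only if for all $k$,
\begin{equation}\label{e.test}
s^g_k\in T,\qquad \lh(s^g_k)=3k,\qquad s^g_k\sqsubseteq s^g_{k+1},\qquad \overline{s^g_k}\subseteq g.
\end{equation}

Suppose $g=e_z$ and $s^g_k=z\res 3k$. By the third clause of Definition~\ref{d.tools}\eqref{d.history}, the pair $u$ above is $z(3k+2)$, and its label is $z\res(3k+2)$. So $s^g_{k+1}=z\res(3k+3)$. By induction, \eqref{e.test} holds for all $k$.

Conversely, if \eqref{e.test} holds for all $k$, then $z=\bigcup_k s^g_k$ is a branch of $T$ and $e_z\subseteq g$. Since $e_z$ is total, $g=e_z$.

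Finally, \eqref{e.test} can be decided from $(\cP,\alpha)$ and finitely many values of $g$, uniformly in $k$.
\end{proof}

We turn to maximality. Fix an accessible $f$ and a family $\cQ$ witnessing this. Let
\[
S=\{s\in T\setdef \lh(s)\equiv0\text{ and }\bar s\in\cQ\},
\]
and note that $\emptyset\in S$. For $s\in S$ put $m(s)=\min(\nat\setminus\dom\bar s)$, and let $W(s)$ be the set of pairs $u=(x,f(x))$ such that
\[
x\neq m(s),\qquad s\conc u\text{ is a history},\qquad \bar s\cup\{u\}\in\cQ .
\]
These are the candidates for the next copied entry. We do not require $s\conc u\in T$ here.

\begin{claim}\label{c.W}
Let $s\in S$.
\begin{enumerate}[(i)]
\item\label{w.nonempty} $W(s)$ is nonempty.
\item\label{w.nested} If $s\sqsubseteq s'\in S$, then $W(s')\subseteq W(s)$.
\item\label{w.extend} If $u\in W(s)$ and $s\conc u\in T$, then $s\conc u$ extends to some $s'\in S$ of length $\lh(s)+3$.
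\end{enumerate}
\end{claim}

\begin{proof}
\ref{w.nonempty} By Definition~\ref{d.access}\ref{a.copy}, there are infinitely many $x$ with $\alpha(x)=s$ and $\bar s\cup\{(x,f(x))\}\in\cQ$. For all but finitely many of them, $x\neq m(s)$ and $(x,f(x))$ is $\lhd$-above every entry of $s$. Each such pair is in $W(s)$.

\ref{w.nested} We may assume $s\neq s'$. Let $u=(x,f(x))\in W(s')$. Then $s\sqsubseteq s'\sqsubseteq\alpha(x)$, and $u$ is $\lhd$-above every entry of $s$. As $\cQ$ is closed under subsets, $\bar s\cup\{u\}\in\cQ\subseteq\cP$. So $s\conc u$ is a history. Moreover $m(s)\in\dom\overline{s'}$ while $x\notin\dom\overline{s'}$, whence $x\neq m(s)$.

\ref{w.extend} Put $t=s\conc u$ and $y=\min(\nat\setminus\ran\bar t)$. By Definition~\ref{d.access}\ref{a.back}, there are infinitely many $x$ with $\alpha(x)=t$ and $\bar t\cup\{(x,y)\}\in\cQ$. Take the least one such that $x>\max\{y,m(s)\}$ and $(x,y)$ is $\lhd$-above every entry of $t$. Then $\lambda(x,y)=t$, so $t'=t\conc(x,y)$ is a history.

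We have $m(s)\notin\dom\overline{t'}$. By Definition~\ref{d.access}\ref{a.forth}, there are infinitely many $y'$ with $\alpha(y')=t'$ and $\overline{t'}\cup\{(m(s),y')\}\in\cQ$. Take the least one such that $y'>m(s)$ and $(m(s),y')$ is $\lhd$-above every entry of $t'$. Then $s'=t'\conc(m(s),y')$ is a history. It arises from $t\in T$ by appending two coding entries, so $s'\in T$. Hence $s'\in S$.
\end{proof}

\begin{claim}\label{c.max}
There is $z\in[T]$ such that $e_z\cap f$ is infinite.
\end{claim}

\begin{proof}
Suppose first that $f$ contains pairs $u_0\prec u_1\prec\cdots$. Then the sequences $\lambda(u_k)\conc u_k$ form a strictly increasing chain in $T$. Their union is a branch $z$, and every $u_k$ lies in $e_z\cap f$.

Suppose now that there is no such sequence. Then every nonempty subset of $f$ has a $\prec$-maximal element, where pairs outside $K$ count as maximal. We define $s_k\in S$ of length $3k$ and $u_k\in W(s_k)$ by recursion, so that the copied entries of $s_k$ are $u_0,\dots,u_{k-1}$. Start with $s_0=\emptyset$. Given $s_k$, use Claim~\ref{c.W}\ref{w.nonempty} to let $u_k$ be the $\lhd$-least among the $\prec$-maximal elements of $W(s_k)$.

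We check that $s_k\conc u_k\in T$. Let $j<k$. By Claim~\ref{c.W}\ref{w.nested} we have $u_k\in W(s_j)$. Since $u_j$ is $\prec$-maximal in $W(s_j)$, it follows that $u_j\not\prec u_k$. Also $u_k\not\prec u_j$, because $u_j\lhd u_k$. As $s_k\in T$, this shows $s_k\conc u_k\in T$. Now Claim~\ref{c.W}\ref{w.extend} provides $s_{k+1}\in S$ extending $s_k\conc u_k$.

The union of the $s_k$ is a branch $z$, and again every $u_k$ lies in $e_z\cap f$.
\end{proof}

This completes the proof of Lemma~\ref{l.main}.\qed

\section{Proof of the main theorem}\label{s.main}

For the symmetric group there is little left to do.

\begin{proof}[Proof of Theorem~\ref{t.main}\eqref{t.sym}]
Let $\cP$ be the family of all finite partial injections, and let $\alpha\colon\nat\to\Seq$ be a recursive function taking each value infinitely often. Then every cofinite set is rich. If $f$ is finite-to-one and $\cQ=\cP$, all the sets in Definition~\ref{d.access} are cofinite, so $f$ is accessible.

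Lemma~\ref{l.main} gives a $\Pi^0_1$ family of pairwise eventually different permutations such that each finite-to-one function agrees infinitely often with a member. In particular, no permutation can be added to this family.
\end{proof}

In other groups $\cQ=\cP$ need not work. In the random graph, for example, a finite partial automorphism may be incompatible with every further value of the target. We will use the partial maps which are compatible with arbitrarily many further values.

For the rest of this section, let $G$ be a closed oligomorphic subgroup of $S_\infty$ with no algebraicity, and let $\cP$ be the family of finite restrictions of elements of $G$. Call a set \emph{basic} if it is an infinite orbit of $G_{(F)}$ for some finite $F$. There are countably many basic sets, and $G$ permutes them.

Choose $\alpha$ so that every basic set is rich. To do this, list the pairs $(O,s)$ with $O$ basic and $s\in\Seq$, each infinitely often. When $(O,s)$ comes up, give the address $s$ to the least element of $O$ which has no address yet. Numbers left over at the end get the address $\emptyset$.

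\begin{fct}\label{f.orbit}
Let $F$ be finite, and let $Y_0\supseteq Y_1\supseteq\cdots$ be infinite $G_{(F)}$-invariant subsets of $\nat$. Then $\bigcap_kY_k$ contains a basic set.
\end{fct}

\begin{proof}
As $G$ has finitely many orbits on $(|F|+1)$-tuples, $G_{(F)}$ has finitely many orbits on $\nat$. So the sequence is eventually constant. Its intersection is thus an infinite set which is a union of finitely many orbits, and one of them is infinite.
\end{proof}

\begin{dfn}
Let $\cR_k$ be the set of $q\in\cP$ such that $q\cup\id_A\in\cP$ for some $k$-element set $A$ disjoint from $\dom q$. Let $\cR=\bigcap_k\cR_k$.
\end{dfn}

The families $\cR_k$ decrease with $k$. Each of them contains $\emptyset$, is closed under subsets, and is invariant under conjugation by elements of $G$. Since $q\cup\id_A$ is injective, a witness $A$ is also disjoint from $\ran q$. So each $\cR_k$ is closed under inverses as well.

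\begin{lem}\label{l.flex}
Let $q\in\cR$. Each of the following sets contains a basic set:
\begin{enumerate}[(a)]
\item\label{b.forth} $\{y\setdef q\cup\{(x,y)\}\in\cR\}$, for any $x\notin\dom q$;
\item\label{b.back} $\{x\setdef q\cup\{(x,y)\}\in\cR\}$, for any $y\notin\ran q$;
\item\label{b.copy} $\{x\setdef q\cup\{(x,x)\}\in\cR\}$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{b.forth} Let $F=\dom q\cup\ran q\cup\{x\}$ and $Y_k=\{y\setdef q\cup\{(x,y)\}\in\cR_k\}$. These sets decrease. They are $G_{(F)}$-invariant, because conjugating $q\cup\{(x,y)\}$ by $h\in G_{(F)}$ gives $q\cup\{(x,h(y))\}$. By Fact~\ref{f.orbit} it suffices to show that each $Y_k$ is infinite.

Take a witness for $q\in\cR_{k+1}$ and remove one point from it, so as to obtain a witness $A$ for $q\in\cR_k$ with $x\notin A$. Let $g\in G$ extend $q\cup\id_A$, and put $D=\dom q\cup A$. For every $h\in G_{(D)}$, the permutation $gh$ also extends $q\cup\id_A$, and so $gh(x)\in Y_k$. Since $x\notin D$ and $G$ has no algebraicity, $h(x)$ takes infinitely many values.

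\ref{b.back} Apply \ref{b.forth} to $q^{-1}$.

\ref{b.copy} Let $F=\dom q\cup\ran q$ and $Y_k=\{x\setdef q\cup\{(x,x)\}\in\cR_k\}$. Again these sets decrease and are $G_{(F)}$-invariant. If $l>k$ and $A$ witnesses $q\in\cR_l$, then $A\subseteq Y_k$: for $x\in A$, any $k$ points of $A\setminus\{x\}$ witness $q\cup\{(x,x)\}\in\cR_k$. As $l$ is arbitrary, $Y_k$ is infinite, and Fact~\ref{f.orbit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}\eqref{t.olig}]
Apply Lemma~\ref{l.main} to $\cP$ and $\alpha$. The resulting family $\cE$ is closed in $\baire$, and its members are pairwise eventually different. Each member is a permutation whose finite restrictions extend to elements of $G$. Since $G$ is closed in $S_\infty$, we get $\cE\subseteq G$.

For maximality it remains to show that every $f\in G$ is accessible. Let
\[
\cQ=\{f\circ q\setdef q\in\cR\}.
\]
This is a nonempty subfamily of $\cP$ which is closed under subsets. Let $p=f\circ q\in\cQ$. For all $x$ and $y$,
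\[
p\cup\{(x,y)\}\in\cQ\iff q\cup\{(x,f^{-1}(y))\}\in\cR .
\]
Hence the set in Definition~\ref{d.access}\ref{a.forth} is the image under $f$ of the set in Lemma~\ref{l.flex}\ref{b.forth}. The set in Definition~\ref{d.access}\ref{a.back} is the set in Lemma~\ref{l.flex}\ref{b.back} for the point $f^{-1}(y)\notin\ran q$. The set in Definition~\ref{d.access}\ref{a.copy} is the set in Lemma~\ref{l.flex}\ref{b.copy}. As $f$ maps basic sets to basic sets, all three contain a basic set and so are rich.
\end{proof}

\section{Proof of the corollary and the proposition}\label{s.cor}

The lower bound in Corollary~\ref{t.cor} is a standard domination argument; compare Kastermans' theorem for cofinitary groups \cite{kastermans}.

\begin{fct}\label{f.lower}
A medf in $S_\infty$ is neither relatively open in $S_\infty$ nor $\sigma$-compact.
\end{fct}

\begin{proof}
Every nonempty open subset of $S_\infty$ contains two permutations which differ in exactly two places. So it is not an eventually different family.

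Let $\cE\subseteq S_\infty$ be $\sigma$-compact. Inversion is continuous on $S_\infty$, so a single $h\in\baire$ eventually dominates $g$ and $g^{-1}$ for all $g\in\cE$. Build an involution $f$ by repeatedly matching the least unmatched number $x$ with the least unmatched $y>\max\{x,h(x)\}$. If $g\in\cE$ agrees with $f$ at $x$ or at $y$, then $g(x)>h(x)$ or $g^{-1}(x)>h(x)$. This happens for only finitely many $x$. Thus $f$ is eventually different from every member of $\cE$, and $\cE$ is not maximal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{t.cor}]
Item (1) follows from Theorem~\ref{t.main}\eqref{t.sym} and Fact~\ref{f.lower}.

For item (2), add the constant functions to the family from Theorem~\ref{t.main}\eqref{t.sym}. The result is still $\Pi^0_1$. Its members are pairwise eventually different, since a permutation agrees with a constant function exactly once. It is maximal in $\baire$, because a function which is not finite-to-one agrees infinitely often with a constant function.
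\end{proof}

Finally we show that eventual difference in a compact group can simulate the infinite Hamming graph. That this graph has no maximal independent set with the Baire property is folklore.

\begin{proof}[Proof of Proposition~\ref{t.counter}]
Let $C$ be the compact group $(\mathbb Z/2)^\nat$, with unit vectors $\delta_n$. For $n<m$ consider the open subgroup
\[
H_{n,m}=\{c\in C\setdef c\res m=0\text{ or }c\res m=\delta_n\res m\}.
\]
Let $C$ act by translation on the disjoint union of the finite sets $C/H_{n,m}$, and identify this union with $\nat$. An element $c$ fixes all points of $C/H_{n,m}$ if $c\in H_{n,m}$, and none of them otherwise.

Let $c\neq0$, and let $j$ be least with $c(j)=1$. For $m>j$, we have $c\in H_{n,m}$ if and only if $n=j$ and $c\res m=\delta_j\res m$. In particular $c\notin H_{j+1,j+2}$, so the action is faithful. It is continuous, so it identifies $C$ with a compact subgroup $G$ of $S_\infty$. Since only finitely many pairs $n<m$ have $m\leq j$, we also see that $c$ has infinitely many fixed points exactly when $c=\delta_j$. Therefore distinct $c,c'\in C$ are eventually different as permutations if and only if $c+c'$ is not a unit vector.

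Suppose $\cE\subseteq C$ is an analytic medf, so that it has the Baire property in $C$. By maximality,
\[
C=\cE\cup\bigcup_n(\cE+\delta_n).
\]
Hence $\cE$ is not meager, and it is comeager in some nonempty basic open set $U$. For large $n$ we have $U+\delta_n=U$, and then $\cE$ meets $\cE+\delta_n$. This gives two distinct members of $\cE$ which are not eventually different, a contradiction.
\end{proof}

\section{Questions}\label{s.q}

\begin{enumerate}[1.]
\item Does every closed oligomorphic group contain a closed, or at least a Borel, medf? A first case to consider is the general linear group of a countably infinite vector space over a finite field.
\item The group in Proposition~\ref{t.counter} has only finite orbits. Is there a closed subgroup of $S_\infty$ with no algebraicity which contains no analytic medf?
\item Let $G$ be as in Theorem~\ref{t.main}\eqref{t.olig}. Is there a Borel subgroup of $G$ which is a medf in $G$? For $G=S_\infty$ there is, by \cite{ms}.
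\end{enumerate}

\end{document}
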